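\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\G{{\mathbb G}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cA{{\mathcal A}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Special cubic fourfolds of discriminants $12$ and $20$]{Rationality of the moduli spaces of special cubic fourfolds of discriminants $12$ and $20$}
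\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hassett divisors $\cC_{12}$ and $\cC_{20}$ in the moduli space of cubic fourfolds are rational over $\Q$.
Their general members contain a cubic scroll and a Veronese surface, respectively, and both divisors were known to be unirational.
Using Serre duality in the Kuznetsov component, we identify their function fields with fields of invariants.
For $\cC_{12}$, the invariants are computed from the action of $S_6$ on cubic threefolds with six nodes.
For $\cC_{20}$, they are computed by means of a quadratic covariant of the irreducible representation of $\PGL_3$ of dimension $27$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Special cubic fourfolds and period mappings}
A moduli space is unirational when its general member can be written down with free parameters.
It is rational when this can be done so that a general isomorphism class occurs exactly once.
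The second property is usually harder to establish, because one has to remove both the auxiliary choices in the construction and the action of a group.
This paper treats the problem for two families of cubic fourfolds.

Let $\cC$ be the moduli space of smooth cubic hypersurfaces in $\P^5$.
By the Torelli theorem of Voisin \cite{Voi86}, the period mapping embeds $\cC$ in an arithmetic quotient of a domain of type IV and dimension twenty.
Laza \cite{Laz10} and Looijenga \cite{Loo09} determined its image.
A cubic fourfold $X$ with hyperplane class $h$ is \emph{special of discriminant $d$} if $H^4(X,\Z)\cap H^{2,2}(X)$ has a primitive sublattice of rank two and discriminant $d$ containing $h^2$.
Hassett \cite{Has00} proved that such cubic fourfolds exist exactly when $d>6$ and $d\equiv0,2\pmod 6$, and that they form an irreducible divisor $\cC_d\subset\cC$.
Each $\cC_d$ is birational to an arithmetic quotient of dimension nineteen.

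\subsection{The birational type of $\cC_d$}
For several small values of $d$, the general member of $\cC_d$ is characterized by a classical surface which it contains.
This surface is a cubic scroll for $d=12$ and a Veronese surface for $d=20$ \cite[Section~4.1]{Has00}.
The cubics containing a fixed surface form a linear system, so these two divisors are unirational.
Nuer \cite{Nue17} proved unirationality for $12\leq d\leq38$ and for $d=44$, and the case $d=42$ follows from the work of Farkas and Verra \cite{FV21}.
In the opposite direction, Tanimoto and V\'arilly-Alvarado \cite{TVA19} showed that $\cC_d$ is of general type for large $d$.

Less is known about rationality.
Farkas and Verra \cite{FV18} proved that the universal $K3$ surface over $\cC_{26}$ is rational.
The members of $\cC_{12}$ and their determinantal hyperplane sections were studied by Hassett and Tschinkel \cite{HT10}.
Fan and Lai \cite{FL23} described $\cC_{20}$ by the linear system of cubics through a Veronese surface and constructed a birational involution of it.
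To our knowledge, the rationality of $\cC_{12}$ and $\cC_{20}$ has remained open.

\subsection{Fields of invariants}
We use two standard methods of birational invariant theory, the no-name lemma and the reduction to a slice; see \cite{BK85,Dol87}.
Passing from $\PGL_3$ to the normalizer of a maximal torus is familiar from the work of Formanek \cite{For79} on pairs of matrices.
The idea of choosing a covariant whose fibers can be solved for linearly in some of the variables appears in \cite{BK85} and in the work of Shepherd-Barron \cite{She88} on plane curves.
Our task is to bring $\cC_{12}$ and $\cC_{20}$ into a form to which these methods apply, and to find the covariant.

\subsection{Overview of the results}
We prove two main results, which are stated precisely in Section~\ref{sec:main}.
First, $\cC_{12}$ is birational to the product of $\P^{15}$ and a quotient of $\P^4$ by $S_6$, and is rational.
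Second, $\cC_{20}$ is birational to the quotient of an irreducible representation of $\PGL_3$, and this quotient is rational.
All birational maps are defined over $\Q$.

\section{Main results}\label{sec:main}

\subsection{Cubic scrolls and discriminant $12$}
Let $x_1,\ldots,x_5$ be coordinates on $\P^4$.
Let $p_1,\ldots,p_5$ be the coordinate points, and put $p_6=(1:\cdots:1)$.
The group $S_6$ acts on $\Q^5$ by permuting the five standard basis vectors and the negative of their sum.
This action permutes the points $p_i$.
Let $W$ be the space of cubic forms which are singular at $p_1,\ldots,p_6$.

\begin{thm}\label{thm:12}
The divisor $\cC_{12}$ is birational over $\Q$ to $(\P(W)/S_6)\times\P^{15}$.
It is rational over $\Q$.
\end{thm}

A general member of $\cC_{12}$ contains infinitely many cubic scrolls.
For this reason we parametrize $\cC_{12}$ by the hyperplane section which contains them.
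The first factor in Theorem~\ref{thm:12} records the isomorphism class of this section.

\subsection{Veronese surfaces and discriminant $20$}
Let $\mathbf V$ be the irreducible representation of $\PGL_3$ over $\Q$ with highest weight $(2,0,-2)$.
It has dimension $27$.

\begin{thm}\label{thm:20}
There is an isomorphism $\Q(\cC_{20})\cong\Q(\mathbf V)^{\PGL_3}$, and this field is purely transcendental over $\Q$.
Thus $\cC_{20}$ is rational over $\Q$.
\end{thm}

The first assertion is the description of $\cC_{20}$ used in \cite{FL23}; we include a proof.
For the second, we attach to an element of $\mathbf V$ a $3\times3$ matrix which depends quadratically on it.
The condition that this matrix be diagonal consists of six quadratic equations.
They turn out to have degree one in nine of the $27$ variables.

\begin{rem}
The theorems concern the moduli spaces and make no assertion about the rationality of the cubic fourfolds themselves.
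Our method does not decide whether $\cC_{14}$, $\cC_{18}$, or $\cC$ is rational.
\end{rem}

\subsection{Organization of the paper}
Section~\ref{sec:unique} shows that the auxiliary data in our parametrizations are determined by a very general cubic fourfold of the given discriminant.
Theorem~\ref{thm:12} is proved in Section~\ref{sec:12}, and Theorem~\ref{thm:20} in Section~\ref{sec:20}.
One explicit computation needed in the latter proof is carried out in Appendix~\ref{app}.

\section*{Notation and preliminaries}

Cohomology and individual cubic fourfolds are considered over $\C$.
Parameter spaces, groups, and representations are defined over $\Q$.

\medskip
\noindent\textbf{Cubic fourfolds.}
For a smooth cubic fourfold $X$, put $A(X)=H^4(X,\Z)\cap H^{2,2}(X)$.
The class $h^2\in A(X)$ is primitive, since $h^4=3$.
We have $\omega_X=\cO_X(-3)$, and $\cO_X(-1)$ and $\cO_X(-2)$ have no cohomology.
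Every isomorphism between smooth cubic fourfolds is induced by an element of $\PGL_6$.

We use the following results of Hassett \cite{Has00}.
For a very general $X\in\cC_d$, the lattice $A(X)$ has rank two.
The smooth cubic fourfolds containing a smooth cubic scroll (resp.\ a Veronese surface) form a dense subset of $\cC_{12}$ (resp.\ $\cC_{20}$).
In particular, both divisors are defined over $\Q$.
Such a surface $S\subset X$ has the following invariants, where $P_S(t)=\chi(\cO_S(t))$:
\[
\begin{array}{c|c|c|c}
S& h^2\cdot[S]&[S]^2&P_S(t)\\ \hline
\text{cubic scroll}&3&7&(t+1)(3t+2)/2\\
\text{Veronese surface}&4&12&(t+1)(2t+1)
\end{array}
\]

\medskip
\noindent\textbf{The Kuznetsov component.}
Let $\cA_X\subset D^b(X)$ be the full subcategory of objects $E$ with
$H^*(X,E(-i))=0$ for $i=0,1,2$.
Its Serre functor is the shift by two \cite{Kuz10}.
Thus
\[
\Ext^i(E,E')\cong\Ext^{2-i}(E',E)^\vee\qquad(E,E'\in\cA_X).
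\]
We write $\chi(E,E')=\sum_i(-1)^i\dim\Ext^i(E,E')$.

\medskip
\noindent\textbf{Rational quotients.}
Let a linear algebraic group $G$ act on a geometrically irreducible variety $B$ over $\Q$.
We write $B/G$ for a variety with function field $\Q(B)^G$.
Let $B\to M$ be a dominant invariant morphism whose fibers over very general complex points are single orbits.
By Rosenlicht's theorem, the induced map $B/G\dashrightarrow M$ is generically injective, and hence birational.

The \emph{no-name lemma} is the following statement; see \cite{BK85,Dol87,CGR06}.
Suppose that $G$ acts generically freely on $B$, and let $E\to B$ be an equivariant vector bundle of rank $n$.
Then, over a dense invariant open subset of $B$, the bundle $E$ is equivariantly isomorphic to the product bundle with trivial action on $\A^n$.
In particular, $E/G$ is birational to $(B/G)\times\A^n$.
The last conclusion also holds for an equivariant bundle of affine spaces.
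Indeed, such a bundle is the level set $\{\ell=1\}$ of an invariant linear form $\ell$ on an equivariant vector bundle of rank $n+1$.

\section{Uniqueness of the auxiliary data}\label{sec:unique}

\subsection{Sheaves in the Kuznetsov component}
Fix a smooth cubic fourfold $X$.
The following lemma is Mukai's argument for the uniqueness of rigid stable sheaves on a $K3$ surface \cite{Muk87}, applied to $\cA_X$.

\begin{lem}\label{lem:mukai}
Let $\cK$ and $\cK'$ be coherent sheaves in $\cA_X$ with the same Chern character in $H^*(X,\Q)$.
If $\chi(\cK,\cK)>0$, then $\Hom(\cK,\cK')\neq0$ or $\Hom(\cK',\cK)\neq0$.
\end{lem}

\begin{proof}
By duality in $\cA_X$, the group $\Ext^i(\cK,\cK')$ vanishes for $i>2$ and is dual to $\Hom(\cK',\cK)$ for $i=2$.
The Riemann--Roch theorem then gives
\[
0<\chi(\cK,\cK)=\chi(\cK,\cK')\leq\dim\Hom(\cK,\cK')+\dim\Hom(\cK',\cK).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:chi}
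Let $S\subset X$ be a smooth rational surface with ideal sheaf $\cI_S$, and let $t\in\{1,2\}$.
Suppose that $\cK\in\cA_X$ has class $\pm([\cI_S(t)]-n[\cO_X])$ in the Grothendieck group.
Then
\[
\chi(\cK,\cK)=[S]^2-P_S(-3)+nP_S(t-3).
\]
Moreover, $\ch(\cO_S)\in H^*(X,\Q)$ depends only on $[S]$ and $P_S$.
\end{lem}

\begin{proof}
The Riemann--Roch theorem gives $\chi(\cO_S,\cO_S)=[S]^2$.
Serre duality on $X$ gives $\chi(\cO_S,\cO_X)=P_S(-3)$.
Since $\chi(\cO_X)=\chi(\cO_S)=1$, we obtain
\[
\chi(\cI_S,\cI_S)=[S]^2-P_S(-3).
\]
Serre duality also gives $\chi(\cI_S(t),\cO_X)=\chi(\cI_S(t-3))=-P_S(t-3)$.
As $\chi(\cO_X,\cK)=0$, we have
\[
\chi(\cK,\cK)=\chi(\cI_S(t),\cI_S(t))-n\chi(\cI_S(t),\cO_X),
\]
and the formula follows.

The components of $\ch(\cO_S)$ in degrees $0$, $2$, and $4$ are $0$, $0$, and $[S]$.
The spaces $H^6(X,\Q)$ and $H^8(X,\Q)$ have dimension one.
Hence the Riemann--Roch formula recovers the remaining two components from the linear and constant coefficients of $P_S$.
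\end{proof}

\subsection{Homologous surfaces}

\begin{prop}\label{prop:scroll}
Two smooth cubic scrolls in $X$ with the same cohomology class span the same hyperplane.
\end{prop}

\begin{proof}
Let $S$ be such a scroll, and let $Y$ be the section of $X$ by the hyperplane which $S$ spans.
The cubic threefold $Y$ has only isolated singularities, so it is integral.
Put $\cK=\cI_{S/Y}(1)$, regarded as a sheaf on $X$.
For $t=1,0,-1$, the sheaves $\cO_Y(t)$ and $\cO_S(t)$ have no higher cohomology.
Restriction identifies their spaces of sections, which have dimensions $5,1,0$.
Hence $\cK\in\cA_X$.
Its class is $[\cI_S(1)]-[\cO_X]$, so Lemma~\ref{lem:chi} gives $\chi(\cK,\cK)=7-7+2=2$.

Let $S'$ be a scroll with $[S']=[S]$, and define $Y'$ and $\cK'$ in the same way.
By Lemmas~\ref{lem:mukai} and~\ref{lem:chi}, after possibly exchanging $S$ and $S'$, there is a nonzero map $\cK\to\cK'$.
Its image is supported on $Y$, and it is a nonzero subsheaf of a torsion-free sheaf on $Y'$.
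Therefore $Y=Y'$.
\end{proof}

\begin{prop}\label{prop:veronese}
Two Veronese surfaces in $X$ with the same cohomology class coincide.
\end{prop}

\begin{proof}
The ideal of a Veronese surface $S$ is generated by six quadrics.
Define $\cK$ by the exact sequence
\[
0\longrightarrow\cK\longrightarrow\cO_X^{\oplus6}\longrightarrow\cI_S(2)\longrightarrow0.
\]
The sheaves $\cI_S$ and $\cI_S(1)$ have no cohomology, and the map $\cO_X^{\oplus6}\to\cI_S(2)$ is an isomorphism on cohomology.
Hence $\cK\in\cA_X$.
Lemma~\ref{lem:chi} gives $\chi(\cK,\cK)=12-10+0=2$.

Suppose that $S'\neq S$ is another Veronese surface in $X$, with associated sheaf $\cK'$.
We claim that every map $f\colon\cK\to\cK'$ is zero.
We have
\[
\Ext^1(\cI_S(2),\cO_X)^\vee\cong H^3(X,\cI_S(-1))\cong H^2(\P^2,\cO_{\P^2}(-2))=0.
\]
Thus the composite $\cK\to\cK'\subset\cO_X^{\oplus6}$ extends to an endomorphism $\widetilde f$ of $\cO_X^{\oplus6}$.
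It induces a map $\cI_S(2)\to\cI_{S'}(2)$.
Since $S$ has codimension two, this map is multiplication by a constant.
The constant is zero, because $\cI_S\not\subset\cI_{S'}$.
Hence $\widetilde f$ factors through $\cK'$.
As $H^0(X,\cK')=0$, we get $\widetilde f=0$, which proves the claim.

By symmetry, $\Hom(\cK',\cK)=0$ as well.
Lemmas~\ref{lem:mukai} and~\ref{lem:chi} now show that $[S]\neq[S']$.
\end{proof}

\section{Moduli of cubic fourfolds of discriminant $12$}\label{sec:12}

\subsection{Cubic threefolds with six nodes}
A cubic form is singular at $p_1,\ldots,p_5$ if and only if it is a linear combination of the ten monomials $x_ix_jx_k$ with distinct indices.
Singularity at $p_6$ imposes five independent conditions on these.
Thus $\dim W=5$.

\begin{lem}\label{lem:faithful}
The group $S_6$ acts faithfully on $\P(W)$.
\end{lem}

\begin{proof}
A nontrivial kernel would contain the alternating group.
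However, $(x_1-x_2)(x_3-x_4)x_5$ belongs to $W$, and the cyclic permutation of $x_1,x_2,x_5$ does not preserve its zero set.
\end{proof}

\begin{defn}
A cubic threefold $Y\subset\P^4$ is \emph{admissible} if its singular locus consists of six points in linearly general position, and some quadric cuts out on $Y$ the union of two smooth cubic scrolls.
\end{defn}

Let $M$ be a general $3\times3$ matrix of linear forms on $\P^4$.
The cubic $\{\det M=0\}$ is singular exactly where $M$ has rank one.
This locus is a general linear section of $\P^2\times\P^2\subset\P^8$, and consists of six nodes in linearly general position.
The $2\times2$ minors of the first two rows of $M$ define a smooth cubic scroll, and so do those of the first two columns.
The minor common to both cuts out the union of these scrolls.
Hence a general determinantal cubic is admissible.

Conversely, by a theorem of Segre, a cubic threefold whose singularities are six nodes in linearly general position is determinantal; see \cite{HT10}.
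It follows that the irreducible set $\GL_5\cdot W$ and the set of determinantal cubic forms have the same closure.
In particular, a general member of $\P(W)$ is admissible.

\subsection{A birational model}
Regard $\P^4$ as the hyperplane $H=\{x_0=0\}$ in $\P^5$.
Let $\mathbf F$ be the space of cubic forms
\begin{equation}\label{eq:F}
F=y+x_0q+x_0^2l+x_0^3c,
\end{equation}
where $y\in W$, and $q$, $l$, $c$ are forms of degrees $2$, $1$, $0$ in $x=(x_1,\ldots,x_5)$.
Let $G\subset\PGL_6$ be the stabilizer of the set $\{p_1,\ldots,p_6\}\subset H$.
These points form a projective frame of $H$, so
\[
G=(\G_a^5\rtimes\G_m)\rtimes S_6.
\]
Here $a\in\G_a^5$ acts by $x\mapsto x+x_0a$, and $\G_m$ rescales $x_0$.

\begin{prop}\label{prop:model12}
The moduli map induces a birational map $\P(\mathbf F)/G\dashrightarrow\cC_{12}$ over $\Q$.
\end{prop}

\begin{proof}
A general $F$ defines a smooth cubic fourfold.
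Away from $H$ this follows from Bertini's theorem, and along $H$ it follows from $q(p_i)\neq0$.
Choose a dense $G$-stable open subset $P\subset\P(\mathbf F)$ on which the fourfold is smooth and its section by $H$ is admissible.
We obtain an invariant morphism $P\to\cC_{12}$.

The ideal of a smooth cubic scroll in its span is generated by the maximal minors of a $2\times3$ matrix of linear forms.
Hence a general cubic fourfold containing the scroll meets the span in a general determinantal cubic.
Such fourfolds are dense in $\cC_{12}$, so $P\to\cC_{12}$ is dominant.

Let $X\in\cC_{12}$ be very general, so that $A(X)$ has rank two.
If $a\in A(X)$ satisfies $h^2\cdot a=3$ and $a^2=7$, then the only other such class is $2h^2-a$.
An admissible hyperplane section of $X$ contains two scrolls whose classes add up to $2h^2$.
It therefore contains a scroll in each of the two classes.
By Proposition~\ref{prop:scroll}, $X$ has only one admissible hyperplane section.

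Consequently, a projective isomorphism between two members of $P$ lying over $X$ preserves $H$.
It also preserves the singular points of the section by $H$, and so belongs to $G$.
Thus the fiber over $X$ is a single orbit.
\end{proof}

\subsection{The field of invariants}

\begin{proof}[Proof of Theorem~\ref{thm:12}]
We first take the quotient by $\G_a^5$.
In \eqref{eq:F}, the element $a$ fixes $y$ and replaces $q$ by $q+\sum_ia_i\,\partial y/\partial x_i$.
For general $y$, the partial derivatives span a space $J_y$ of dimension five, since $\{y=0\}$ is not a cone.
Choose an $S_6$-invariant positive definite bilinear form over $\Q$ on the space of quadratic forms in $x$, and put $Q_y=J_y^\perp$.
Let $W^\circ\subset W$ be the open set on which $\dim J_y=5$ and $J_y\cap Q_y=0$.
It contains every rational point with $\dim J_y=5$, so it is not empty.

Over $W^\circ$, each orbit of $\G_a^5$ meets
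\[
E=\{(y,q,l,c)\mid y\in W^\circ,\ q\in Q_y\}
\]
in exactly one point.
The variety $E$ is a direct sum of three vector bundles over $W^\circ$, of ranks $10$, $5$, and $1$.
It is stable under $S_6$ and under the action
\[
(\lambda,\mu)\cdot(y,q,l,c)=(\lambda y,\ \lambda\mu q,\ \lambda\mu^2l,\ \lambda\mu^3c)
\]
of $\G_m^2$, where $\lambda$ rescales $F$ and $\mu$ rescales $x_0$.
By Proposition~\ref{prop:model12}, $\cC_{12}$ is birational to $E/(S_6\times\G_m^2)$.

By Lemma~\ref{lem:faithful}, the product of $S_6$ and the first factor of $\G_m^2$ acts generically freely on $W^\circ$.
Apply the no-name lemma for this group to each of the three bundles.
The quotient of $E$ is then birational to
\[
(\P(W)/S_6)\times\A^{10}\times\A^5\times\A^1,
\]
where $\mu$ acts trivially on the first factor and with weights $1,2,3$ on the others.
Normalizing one coordinate of weight one, we see that $\cC_{12}$ is birational to $(\P(W)/S_6)\times\P^{15}$.

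Finally, let $S_6$ act on $\A^6$ by permuting the coordinates, and apply the no-name lemma to both projections of $\P(W)\times\A^6$.
This shows that $(\P(W)/S_6)\times\A^6$ is birational to $(\A^6/S_6)\times\P^4$.
Since $\A^6/S_6\cong\A^6$ and $15\geq6$, the variety $\cC_{12}$ is rational over $\Q$.
\end{proof}

\section{Moduli of cubic fourfolds of discriminant $20$}\label{sec:20}

\subsection{A birational model}
Let $U$ be a vector space over $\Q$ with basis $x_1,x_2,x_3$.
We identify $\Sym^2U$ with the space of linear forms on $\P^5$.
This determines a Veronese surface $S\subset\P^5$, whose stabilizer in $\PGL_6$ is $\PGL(U)=\PGL_3$.

\begin{prop}\label{prop:model20}
The divisor $\cC_{20}$ is birational over $\Q$ to $\mathbf V/\PGL_3$.
\end{prop}

\begin{proof}
The irreducible summands of $\Sym^3(\Sym^2U)$ have highest weights $(6,0,0)$, $(4,2,0)$, and $(2,2,2)$, each with multiplicity one.
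Restriction to $S$ is the projection onto the first summand.
After twisting by $(\det U)^{-2}$, the space of cubics containing $S$ is therefore $\mathbf V\oplus\Q$.
Its projectivization contains $\mathbf V$ as an invariant open subset.

The smooth members of $\P(\mathbf V\oplus\Q)$ dominate $\cC_{20}$.
Let $X\supset S$ represent a very general point of $\cC_{20}$, so that $A(X)$ has rank two.
The solutions of $h^2\cdot a=4$ and $a^2=12$ in $A(X)\otimes\Q$ are $[S]$ and $\frac83h^2-[S]$.
The second is not integral, since $h^2$ is primitive.
By Proposition~\ref{prop:veronese}, $S$ is the only Veronese surface in $X$.
Hence the fiber over $X$ is a single orbit of $\PGL_3$.
\end{proof}

\subsection{A quadratic covariant}
For $\{i,j,k\}=\{1,2,3\}$, put $s_i=x_i^2$ and $m_i=x_jx_k$.
These six monomials form a basis of $\Sym^2U$.
The Lie algebra $\mathfrak{gl}_3$ acts on $\Sym^2U$ by the operators $\xi_{ij}=x_i\,\partial/\partial x_j$.
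For $i\neq j$, we have
\begin{equation}\label{eq:xi}
\xi_{ij}(s_j)=2m_k,\qquad \xi_{ij}(m_k)=s_i,\qquad \xi_{ij}(m_i)=m_j,
\end{equation}
and $\xi_{ij}$ annihilates the other three basis vectors.
Since $\End(\Sym^2U)\cong\mathbf V\oplus\mathfrak{gl}_3$, we may take
\[
\mathbf V=\{A\in\End(\Sym^2U)\mid \tr(A\xi_{ij})=0\text{ for all }i,j\}.
\]
The quadratic forms
\[
\varphi_{ij}(A)=\tr(A^2\xi_{ij})\qquad(1\leq i,j\leq3)
\]
are the components of an equivariant map $\varphi\colon\mathbf V\to\mathfrak{gl}_3^\vee\cong\mathfrak{gl}_3$.

Let $T\subset\PGL_3$ be the diagonal torus, and let $N=T\rtimes S_3$ be its normalizer.
Put
\[
Z=\{A\in\mathbf V\mid\varphi_{ij}(A)=0\text{ for }i\neq j\},
\]
and let $Z^\circ\subset Z$ be the open subset on which $\varphi_{11},\varphi_{22},\varphi_{33}$ are pairwise distinct.

The group $N$ permutes the three planes $U_i=\langle s_i,m_i\rangle$, whose direct sum is $\Sym^2U$.
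We write endomorphisms in block form with respect to this decomposition.
Let $\varepsilon_i$ be the weight of $x_i$.
The weights of $T$ on the diagonal blocks are $0$ and $\pm(2\varepsilon_i-\varepsilon_j-\varepsilon_k)$.
On the other blocks, each root $\varepsilon_i-\varepsilon_j$ occurs three times and its double occurs once.
Removing the weights of $\mathfrak{gl}_3$, we obtain an $N$-stable decomposition
\begin{equation}\label{eq:decomp}
\mathbf V=\mathbf V_0\oplus\mathbf V_1,\qquad\dim\mathbf V_0=9,\quad\dim\mathbf V_1=18.
\end{equation}
Here $\mathbf V_0$ consists of the block diagonal elements, and $\mathbf V_1$ consists of the elements whose diagonal blocks vanish.
In $\mathbf V_1$, each root occurs twice and its double occurs once.

Let $A\in\mathbf V_0$, $B\in\mathbf V_1$, and $i\neq j$.
The endomorphism $A^2$ is block diagonal, whereas the diagonal blocks of $\xi_{ij}$ vanish by \eqref{eq:xi}.
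Therefore $\tr(A^2\xi_{ij})=0$, and
\begin{equation}\label{eq:linear}
\varphi_{ij}(A+B)=\tr\bigl((AB+BA)\xi_{ij}\bigr)+\varphi_{ij}(B).
\end{equation}
Let $L_B\colon\mathbf V_0\to\A^6$ be the linear map whose components are the first terms on the right-hand side of \eqref{eq:linear}.
The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:point}
There is a point $B\in\mathbf V_1\cap Z^\circ$ for which $L_B$ is surjective.
\end{lem}

\begin{prop}\label{prop:slice}
There are a dense $N$-stable open subset $\Omega\subset\mathbf V_1$ and an $N$-equivariant bundle $Z_1\to\Omega$ of affine spaces of dimension three such that
$\Q(\mathbf V)^{\PGL_3}\cong\Q(Z_1)^N$.
\end{prop}

\begin{proof}
Let $\mathbf V^\circ\subset\mathbf V$ be the open set on which $\varphi$ has three distinct eigenvalues.
It is not empty by Lemma~\ref{lem:point}.
The variety of matrices with distinct eigenvalues is $\PGL_3\times^N\mathfrak t^\circ$, where $\mathfrak t^\circ$ consists of the diagonal ones.
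Pulling back by $\varphi$, we obtain
\[
\mathbf V^\circ\cong\PGL_3\times^NZ^\circ.
\]
Since $\mathbf V^\circ$ is geometrically irreducible, $N$ permutes the geometric irreducible components of $Z^\circ$ transitively.

Let $\Omega$ be the set of $B\in\mathbf V_1$ for which $L_B$ is surjective, and let $Z_1$ be its inverse image in $Z$.
By \eqref{eq:linear}, $Z_1$ is an $N$-equivariant bundle over $\Omega$ of affine spaces of dimension $9-6=3$.
By Lemma~\ref{lem:point}, $Z_1\cap Z^\circ$ is not empty.
It is a geometrically irreducible $N$-stable open subset of $Z^\circ$, and is therefore dense in $Z^\circ$.
Hence $\Q(\mathbf V)^{\PGL_3}\cong\Q(Z^\circ)^N=\Q(Z_1)^N$.
\end{proof}

\subsection{Invariants of the normalizer of the torus}
Let $R$ be the space of $3\times3$ matrices $(r_{ij})$ with zero diagonal, on which $N$ acts by conjugation.

\begin{lem}\label{lem:R}
The action of $N$ on $R$ is generically free, and $\Q(R)^N$ is purely transcendental over $\Q$.
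\end{lem}

\begin{proof}
Put $t_k=r_{ij}r_{ji}$ for $\{i,j,k\}=\{1,2,3\}$, and put
\[
v=r_{12}r_{23}r_{31},\qquad v'=r_{21}r_{32}r_{13}.
\]
The group of $T$-invariant Laurent monomials is generated by $t_1,t_2,t_3,v$, and we have $vv'=t_1t_2t_3$.
The group $S_3=N/T$ permutes the $t_k$ faithfully.
Its even elements fix $v$ and $v'$, and its odd elements exchange them.
Thus the stabilizer of a general point lies in $T$.
It is trivial, since the roots generate the character group of $T$.

Put $e=t_1+t_2+t_3$, $q_k=t_k/e$, $u=v/e$, and $u'=v'/e$.
The relation above becomes $uu'=e\,q_1q_2q_3$, which can be solved for $e$.
Therefore
\[
\Q(R)^T=\Q(q_1,q_2,u,u').
\]
The group $S_3$ acts faithfully on the plane $q_1+q_2+q_3=1$ and linearly on $(u,u')$.
By the no-name lemma, $\Q(R)^N$ is purely transcendental over
$\Q(q_1q_2+q_2q_3+q_3q_1,\ q_1q_2q_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:20}]
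The first assertion is Proposition~\ref{prop:model20}.
The group $S_3$ acts simply transitively on the six roots.
Hence $R$ is induced from the character $\varepsilon_1-\varepsilon_2$ of $T$, and the sum of the root spaces of $\mathbf V_1$ is isomorphic to $R^{\oplus2}$.
In particular, $\mathbf V_1\cong R\oplus R'$ for a representation $R'$ of $N$ of dimension twelve.

By Lemma~\ref{lem:R}, the no-name lemma applies to $\mathbf V_1\to R$ and to the bundle $Z_1\to\Omega$ of Proposition~\ref{prop:slice}.
It follows that $\mathbf V/\PGL_3$ is birational over $\Q$ to
\[
(R/N)\times\A^{12}\times\A^3.
\]
This variety is rational over $\Q$ by Lemma~\ref{lem:R}.
\end{proof}

\appendix
\section{On the rank of $L_B$}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Choose a rational $3\times3$ matrix $\beta=(\beta_{ij})$ with zero diagonal such that the three numbers $\pi_k=\beta_{ij}\beta_{ji}$, where $\{i,j,k\}=\{1,2,3\}$, are distinct.
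Define $B$ by
\[
B(s_j)=\sum_i\beta_{ij}s_i,\qquad B(m_j)=0.
\]
All weight components of $B$ belong to doubles of roots, so $B\in\mathbf V_1$.

For an endomorphism $C$ and basis vectors $a,b$, let $C[a,b]$ be the coefficient of $a$ in $C(b)$.
By \eqref{eq:xi}, for $i\neq j$,
\begin{equation}\label{eq:trace}
\tr(C\xi_{ij})=2C[s_j,m_k]+C[m_k,s_i]+C[m_i,m_j].
\end{equation}
The endomorphism $B^2$ preserves $\langle s_1,s_2,s_3\rangle$ and annihilates the $m_j$.
Hence $\varphi_{ij}(B)=0$ for $i\neq j$.
On the other hand,
\[
\varphi_{ii}(B)=2(\beta^2)_{ii}=2(\pi_j+\pi_k).
\]
These three values are distinct, so $B\in Z^\circ$.

For $b,c\in\Q^3$, define $A$ by $A(m_k)=b_ks_k$ and $A(s_k)=c_km_k$.
Its weights $\pm(2\varepsilon_k-\varepsilon_i-\varepsilon_j)$ do not occur in $\mathfrak{gl}_3$, so $A\in\mathbf V_0$.
We have
\[
(AB+BA)(m_k)=b_k\sum_n\beta_{nk}s_n,\qquad (AB+BA)(s_i)=\sum_n\beta_{ni}c_nm_n.
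\]
By \eqref{eq:trace}, the components of $L_B(A)$ with indices $(i,j)$ and $(j,i)$ are
\[
2\beta_{jk}b_k+\beta_{ki}c_k\qquad\text{and}\qquad 2\beta_{ik}b_k+\beta_{kj}c_k.
\]
They involve only $b_k$ and $c_k$, and their determinant is $2(\pi_i-\pi_j)\neq0$.
Letting $k=1,2,3$, we see that $L_B$ maps the six-dimensional space of these $A$ isomorphically onto $\A^6$.
\end{proof}

\end{document}
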